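\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of compactness for the affine Sobolev functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives an elementary proof of the theorem of Schindler and Tintarev
that, for an affine-null domain $\Omega\subset\R^N$, the functions
$u\in H^{1,2}_0(\Omega)$ of affine energy at most one form a relatively
compact subset of $L^p(\Omega)$, $2<p<\frac{2N}{N-2}$. Concentration
compactness is replaced by one inequality on unit cubes, which also yields the
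endpoint $p=2$. We correct the position of a lattice shift in the printed
definition of affine-null sets, and show by example that a correction is
necessary.
\end{abstract}

\section{Introduction}
Let $N>2$ and $2^*=\frac{2N}{N-2}$. In the quadratic case, the affine Sobolev
inequality of Zhang and of Lutwak, Yang and Zhang \cite{Z,LYZ} can be written
as $\|u\|_{2^*}^2\le CE_2(u)$, where
\begin{equation}
E_2(u)=N(\det A[u])^{1/N},\qquad
A_{ij}[u]=\int_{\R^N}\frac{\partial u}{\partial x_i}
\frac{\partial u}{\partial x_j}\dx .
\end{equation}
The functional $E_2$ is $SL(N)$-invariant and does not control the gradient
norm. Nevertheless, Schindler and Tintarev \cite[Theorem~3.6]{ST} found that
\[
B_1=\{u\in H_0^{1,2}(\Omega):\ E_2(u)\le1\}
\]
is relatively compact in $L^p(\Omega)$, $2<p<2^*$, if $\Omega$ is bounded or,
more generally, affine-null (Definition~\ref{def:null} below).

Their proof chooses $T_k\in SL(N)$ with
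$\|\nabla(u_k\circ T_k)\|_2^2=E_2(u_k)$, identifies the weak limits of all
translates of $u_k\circ T_k$, and passes to strong convergence by means of the
profile decomposition in $H^{1,2}(\R^N)$. It also needs an a priori
$L^2$-bound on $B_1$, which is verified in \cite{ST} only for bounded domains.
For later work by concentration methods see \cite{ST2,LM}. On bounded sets
there is a second route, through the inequality
\begin{equation}\label{eq:reverse}
\|u\|_2^{1-1/N}\|\nabla u\|_2^{1/N}\le C_\Omega E_2(u)^{1/2}
\end{equation}
of Haddad, Jim\'enez and Montenegro \cite{HJM}, which Bullion-Gauthier
\cite{BG} proved by elementary means; see also \cite{MS}. That route does not
reach the full theorem. Indeed, for a test function stretched over a box with
sides $k,\dots,k,\delta$, where $\delta\le1\le k$, the constant in
\eqref{eq:reverse} is of order $k^{1-1/N}$. So \eqref{eq:reverse} fails on the
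domain $\{(x',x_N):|x_N|<e^{-|x'|^2}\}$, which has finite measure and is
therefore affine-null.

Our purpose is to prove the full theorem from the Sobolev inequality and the
Rellich theorem for a cube. We show that $u\circ T$ satisfies a Friedrichs
inequality with a small constant on a unit cube, as soon as $T$ is large or
the cube is far from the origin, and we add up these inequalities. Since the
inequality is local and homogeneous, no a priori $L^2$-bound is needed. The
proof uses no profile decomposition, no cocompactness lemma and no weak
convergence, and it includes the exponent $p=2$.

The choice of $T_k$ and the distinction between bounded and unbounded $(T_k)$
come from \cite{ST}. Adding up local inequalities over cubes is the classical
approach to compact embeddings on unbounded domains, see Molchanov \cite{M}
and Adams \cite{A}. The use of pointwise convergence to place a limit function
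on a lower limit of sets follows \cite[Lemma~4.1]{FT}. What we add is
Lemma~\ref{lem:cube}: the local inequality, uniform over $SL(N)$, follows at
once from the affine-null condition.

The hypothesis requires a comment. We state it for the sets
$T_k^{-1}\Omega-z_k$, $z_k\in\Z^N$, which carry the translates of
$u_k\circ T_k$ and are the sets that the proof in \cite{ST} works with. The
printed \cite[Definition~3.5]{ST} has $T_k^{-1}(\Omega-y_k)$, $y_k\in\Z^N$,
instead. If that definition is taken literally, the theorem is false. If it is
read with $y_k\in\R^N$, it implies ours. Both facts are proved in
Section~\ref{sec:shifts}.

Section 2 relates $E_2$ to the gradient norm. Section 3 contains the proof of
the theorem and deduces existence of ground states. Section 4, which is not
needed for the proof, examines the hypotheses, and Section 5 poses a question.
The two classical theorems that we use are stated in the Appendix.

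\section{The affine energy and the gradient norm}
Functions in $H^{1,2}_0(\Omega)$ are extended by zero to $\R^N$. We write
$|X|$ for the Lebesgue measure of a set, $|T|$ for the operator norm of a
matrix, and $Q=(0,1)^N$. If $T\in SL(N)$, then composition with $T$ preserves
all $L^p$-norms, and $|T^{-1}|\le|T|^{N-1}$ because the singular values of $T$
have product one. The following lemma is from \cite[Section~2.2]{ST}; we
include the proof.

\begin{lemma}\label{lem:min}
If $u\in H^{1,2}(\R^N)$, then
$E_2(u)=\min_{T\in SL(N)}\|\nabla(u\circ T)\|_2^2$.
\end{lemma}
\begin{proof}
Let $u\ne0$ and $A=A[u]$. Then $A\xi\cdot\xi=\|\xi\cdot\nabla u\|_2^2>0$ for
$\xi\ne0$, since a nonzero function in $L^2(\R^N)$ is not constant in any
direction. By the chain rule and the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:chain}
\|\nabla(u\circ T)\|_2^2=\|T^*\nabla u\|_2^2=\operatorname{tr}(T^*AT)
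\ge N(\det A)^{1/N},
\end{equation}
with equality for $T=(\det A)^{1/(2N)}A^{-1/2}\in SL(N)$.
\end{proof}

\section{Compactness on affine-null sets}
\subsection{A Friedrichs inequality on cubes}
For a sequence of sets, $\liminf X_k$ consists of the points that belong to
$X_k$ for all large $k$.

\begin{definition}\label{def:null}
An open set $\Omega\subset\R^N$ is affine-null if
\begin{equation}\label{eq:null}
|\liminf\,(T_k^{-1}\Omega-z_k)|=0
\end{equation}
whenever $T_k\in SL(N)$, $z_k\in\Z^N$ and $|T_k|+|z_k|\to\infty$.
\end{definition}

\begin{lemma}\label{lem:cube}
Let $\Omega$ be affine-null. For every $\eps>0$ there is $R$ such that
\begin{equation}\label{eq:cube}
\int_{Q+z}|u\circ T|^2\dx\le\eps\int_{Q+z}|\nabla(u\circ T)|^2\dx
\end{equation}
for all $u\in H_0^{1,2}(\Omega)$, $T\in SL(N)$ and $z\in\Z^N$ with
$|T|+|z|\ge R$.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:cube} fails, with a fixed $\eps$, for some $u_k,T_k,z_k$
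with $|T_k|+|z_k|\to\infty$. After multiplying $u_k$ by constants, the
functions $w_k(x)=u_k(T_k(x+z_k))$ satisfy
\[
\int_Q|w_k|^2\dx=1,\qquad \int_Q|\nabla w_k|^2\dx<1/\eps .
\]
By the Rellich theorem, a renamed subsequence converges in $L^2(Q)$ and almost
everywhere to some $w$ with $\int_Q|w|^2\dx=1$. At almost every point $x$ with
$w(x)\ne0$ we have $w_k(x)\ne0$, and hence $x\in T_k^{-1}\Omega-z_k$, for all
large $k$. These points form a set of positive measure, contrary to
\eqref{eq:null} for this subsequence.
\end{proof}

\subsection{Compactness in $L^p$}
\begin{theorem}\label{thm:main}
If $\Omega$ is affine-null and $2\le p<2^*$, then $B_1$ is relatively compact
in $L^p(\Omega)$.
\end{theorem}
\begin{proof}
Let $(u_k)\subset B_1$. By Lemma~\ref{lem:min} there are $T_k\in SL(N)$ with
$\|\nabla(u_k\circ T_k)\|_2\le1$, and the Sobolev inequality gives
$\|u_k\|_{2^*}=\|u_k\circ T_k\|_{2^*}\le C$. By H\"older's inequality,
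$\|f\|_p\le\|f\|_2^\theta\|f\|_{2^*}^{1-\theta}$ with some $\theta\in(0,1]$,
so it suffices to find a subsequence that converges in $L^2$. For $\eps>0$ let
$R=R(\eps)$ be as in Lemma~\ref{lem:cube}.

Suppose that $|T_k|\to\infty$ on a subsequence. Once $|T_k|\ge R$, we may add
up \eqref{eq:cube} over all $z\in\Z^N$, which gives
$\|u_k\|_2^2=\|u_k\circ T_k\|_2^2\le\eps$. Thus this subsequence tends to zero
in $L^2$.

Otherwise $(T_k)$ is bounded, and by \eqref{eq:chain} we have
$\|\nabla u_k\|_2\le|T_k^{-1}|\le M$ for some $M$. Together with the
$L^{2^*}$-bound, this bounds $(u_k)$ in $H^{1,2}(Q+z)$ for each $z$. By the
Rellich theorem, a renamed diagonal subsequence converges in every $L^2(Q+z)$.
Adding up \eqref{eq:cube} over $|z|\ge R$, with $T=I$ and $u=u_k-u_l$, we get
\[
\|u_k-u_l\|_2^2\le4M^2\eps+\sum_{|z|<R}\int_{Q+z}|u_k-u_l|^2\dx .
\]
The finite sum tends to zero as $k,l\to\infty$, and $\eps$ is arbitrary. Hence
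$(u_k)$ is a Cauchy sequence in $L^2$.
\end{proof}

\subsection{Ground states}
The next statement contains \cite[Theorem~3.7]{ST}, with no assumption on the
boundary.

\begin{corollary}\label{cor:ground}
Let $\Omega\ne\emptyset$ be affine-null and $2\le p<2^*$. Then $B_1$ is
compact in $L^p(\Omega)$, and $E_2$ attains its infimum over
$\{u\in H^{1,2}_0(\Omega):\|u\|_p=1\}$.
\end{corollary}
\begin{proof}
Let $u_k\in B_1$ and $u_k\to u\ne0$ in $L^p$. Then we are in the second case
of the preceding proof, so on a subsequence $T_k\to T\in SL(N)$ and $(u_k)$ is
bounded in $H^{1,2}_0(\Omega)$. Therefore $u_k\rightharpoonup u$ in
$H^{1,2}_0(\Omega)$, and by \eqref{eq:chain}
\[
E_2(u)\le\|T^*\nabla u\|_2^2\le\liminf\|T_k^*\nabla u_k\|_2^2\le1 .
\]
As $0\in B_1$, the set $B_1$ is closed, hence compact. If $v$ maximizes
$\|\cdot\|_p$ on $B_1$, then by homogeneity $v/\|v\|_p$ is a minimizer.
\end{proof}

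\section{Remarks on the hypotheses}
\subsection{Sets of finite measure}
In this section $g_k(x)=T_kx+y_k$, where $T_k\in SL(N)$, $y_k\in\R^N$ and
$|T_k|+|y_k|\to\infty$. The sets in \eqref{eq:null} have the form
$g_k^{-1}\Omega$: take $y_k=T_kz_k$ and note that $|z_k|\le|T_k|^{N-1}|y_k|$.
To show that a lower limit of sets is null we may pass to a subsequence, since
this can only enlarge it.

\begin{lemma}\label{lem:escape}
On a subsequence, $|g_k(x)|\to\infty$ almost everywhere, and $f\circ g_k\to0$
in $L^1_{\mathrm{loc}}$ for every $f\in L^1(\R^N)$.
\end{lemma}
\begin{proof}
A subsequence of $g_k/(|T_k|+|y_k|)$ converges to a nonzero affine map, and
the zero set of such a map is null. This gives the first assertion. The second
follows for $f\in C_0^\infty$ by dominated convergence, and in general by
density, because $g_k$ preserves measure.
\end{proof}

\begin{corollary}\label{cor:finite}
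An open set $\Omega$ of finite measure, in particular a bounded domain, is
affine-null, and for such a set $B_1$ is compact in $L^p(\Omega)$ for all
$1\le p<2^*$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:escape}, applied to the indicator function of $\Omega$, and
Fatou's lemma give \eqref{eq:null}. Now use Corollary~\ref{cor:ground} and,
for $p<2$, the continuous inclusion $L^2(\Omega)\subset L^p(\Omega)$.
\end{proof}

\subsection{The position of the shifts}\label{sec:shifts}
The condition printed in \cite[Definition~3.5]{ST} is
\begin{equation}\label{eq:printed}
|\liminf g_k^{-1}\Omega|=0\quad\text{for all $(g_k)$ as above with }
y_k\in\Z^N .
\end{equation}
If all $y_k\in\R^N$ are allowed here, the choice $y_k=T_kz_k$ gives
\eqref{eq:null}, and Theorem~\ref{thm:main} applies. Integer $y_k$ alone are
not enough.

\begin{proposition}\label{prop:printed}
The domain $\Omega=\{(x',x_N):|x_N-\frac12|<(1+|x'|)^{-1}\}$ satisfies
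\eqref{eq:printed}, but $B_1$ is unbounded in $L^p(\Omega)$ for every
$1\le p<2^*$.
\end{proposition}
\begin{proof}
Pass to the subsequence of Lemma~\ref{lem:escape}, and let $\ell_k$ be the
last component of $g_k$. For almost every $x\in\liminf g_k^{-1}\Omega$ the
points $g_k(x)$ go to infinity within $\Omega$, so that $\ell_k(x)\to\frac12$.
The set $\{x:\ell_k(x)\to\frac12\}$ is closed under affine combinations, and
it misses the origin because $\ell_k(0)\in\Z$. It is therefore null, which
proves \eqref{eq:printed}.

On the other hand, $\Omega$ contains the boxes
$(0,k)^{N-1}\times(\frac12,\frac12+\frac1{Nk})$, of volume
$V_k=k^{N-2}/N\to\infty$. Let $h_k$ be an affine map of the $k$-th box onto
$Q$, fix $\varphi\in C_0^\infty(Q)$ with $E_2(\varphi)=1$, and put
$u_k=V_k^{-1/2^*}\varphi\circ h_k$. A change of variables gives $E_2(u_k)=1$
and $\|u_k\|_p=V_k^{1/p-1/2^*}\|\varphi\|_p\to\infty$.
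\end{proof}

The proof of Theorem~\ref{thm:main} uses the hypothesis only through
Lemma~\ref{lem:cube}. The following converse shows that the inequality on
cubes characterizes compactness, so it must hold under any valid correction of
\eqref{eq:printed}.

\begin{proposition}
Let $\Omega$ be open. If $B_1$ is relatively compact in $L^p(\Omega)$ for some
$p\in[2,2^*)$, then the conclusion of Lemma~\ref{lem:cube} holds.
\end{proposition}
\begin{proof}
If not, take $w_k=u_k\circ g_k\to w\ne0$ as in the proof of that lemma, where
$g_k(x)=T_k(x+z_k)$, and choose $\chi\in C_0^\infty(Q)$ with $\chi w\ne0$. The
functions $f_k=(\chi\circ g_k^{-1})u_k\in H_0^{1,2}(\Omega)$ satisfy
$E_2(f_k)\le\|\nabla(\chi w_k)\|_2^2\le C$, so a subsequence converges in
$L^p$ to some $f$. By Lemma~\ref{lem:escape} applied to $|f|^p$, on a further
subsequence
\[
\|\chi w_k\|_{L^p(Q)}\le\|f_k-f\|_p+\|f\circ g_k\|_{L^p(Q)}\to0,
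\]
which contradicts $\chi w\ne0$.
\end{proof}

\subsection{Exponents below $2$}
The introduction of \cite{ST} mentions the range $1\le p<2^*$.
Corollary~\ref{cor:finite} gives this range for sets of finite measure, but it
does not extend to all affine-null domains.

\begin{proposition}\label{prop:small}
There is an affine-null domain for which $B_1$ is unbounded in $L^p(\Omega)$
for every $1\le p<2$.
\end{proposition}
\begin{proof}
For $j\ge3$ let $r_j=1/\log j$ and $Q_j=2^je_1+r_jQ$. Put
$\Omega_J=\bigcup_{j\ge J}Q_j$ and
$\Omega=\Omega_3\cup\{(x_1,\bar x):|\bar x|<e^{-x_1^2}\}$. Let $K$ be a ball.
If the ellipsoid $g_kK$ meets at most one cube of $\Omega_J$, then
$|g_kK\cap\Omega_J|\le r_J^N$. If it meets several, and $Q_m$ is the last of
them, then $m>J$ and its width in the direction $e_1$ is at least $2^{m-2}$.
By convexity its sections orthogonal to $e_1$ then have area at most
$N|K|2^{2-m}$, so $|g_kK\cap\Omega_J|\le N|K|m2^{2-m}$. Thus
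$|K\cap g_k^{-1}\Omega_J|\to0$ as $J\to\infty$, uniformly in $k$. Since
$|\Omega\setminus\Omega_J|<\infty$, we get $|K\cap g_k^{-1}\Omega|\to0$ on the
subsequence of Lemma~\ref{lem:escape}, and $\Omega$ is affine-null by Fatou's
lemma.

Let $\varphi_j\in C_0^\infty(Q_j)$ be rescaled translates of a fixed function,
normalized by $\|\nabla\varphi_j\|_2=1$. For $n\ge2$ the function
$u_n=n^{-1/2}\sum_{j=n+1}^{2n}\varphi_j$ lies in $B_1$, while
$\|u_n\|_p\ge c\,n^{1/p-1/2}\,r_{2n}^{N/p-N/2^*}\to\infty$.
\end{proof}

\section{An open problem}
For which open sets is $B_1$ compact in $L^p(\Omega)$ when $1\le p<2$? By
Corollary~\ref{cor:finite} and Proposition~\ref{prop:small}, finite measure is
sufficient and the affine-null condition is not.

\section*{Appendix}
The following results can be found in \cite[Chapter~7]{GT}.

\medskip\noindent
\textbf{1.} (Sobolev inequality.) For $N>2$ there is $C=C(N)$ such that
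$\|v\|_{2^*}\le C\|\nabla v\|_2$ for all $v\in H^{1,2}(\R^N)$.

\medskip\noindent
\textbf{2.} (Rellich theorem.) Every bounded sequence in $H^{1,2}(Q)$ has a
subsequence that converges in $L^2(Q)$.

\begin{thebibliography}{99}
\bibitem{A} R. A. Adams, Compact imbedding theorems for quasibounded domains,
Trans. Amer. Math. Soc. \textbf{148} (1970), 445--459.
\bibitem{BG} T. Bullion-Gauthier, Higher-order affine Sobolev inequalities,
arXiv:2506.10473.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic partial differential
equations of second order, 2nd ed., Springer, 1983.
\bibitem{HJM} J. Haddad, C. H. Jim\'enez, M. Montenegro, From affine
Poincar\'e inequalities to affine spectral inequalities, Adv. Math.
\textbf{386} (2021); arXiv:2003.07391.
\bibitem{LM} E. J. F. Leite, M. Montenegro, Minimization to the Zhang's energy
on $BV(\Omega)$ and sharp affine Poincar\'e--Sobolev inequalities,
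arXiv:2111.12347.
\bibitem{LYZ} E. Lutwak, D. Yang, G. Zhang, Sharp affine $L_p$ Sobolev
inequalities, J. Differential Geom. \textbf{62} (2002), 17--38.
\bibitem{MS} F. Mar\'in Sola, Affine variational functionals, isoperimetric
problems and stability, arXiv:2610.05403.
\bibitem{M} A. M. Molchanov, On conditions for discreteness of the spectrum of
self-adjoint differential equations of the second order, Trudy Moskov. Mat.
Ob\v{s}\v{c}. \textbf{2} (1953), 169--199.
\bibitem{ST} I. Schindler, C. Tintarev, Compactness properties and ground
states for the affine Laplacian, Calc. Var. Partial Differential Equations
\textbf{57} (2018), no.~2. Statements and their numbers are quoted from
arXiv:1708.02413.
\bibitem{ST2} I. Schindler, C. Tintarev, On compactness properties in the
affine Sobolev inequality, Pure Appl. Funct. Anal. \textbf{5} (2020),
1237--1247.
\bibitem{FT} K. Tintarev, K.-H. Fieseler, Concentration compactness:
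functional-analytic grounds and applications, Imperial College Press, 2007.
\bibitem{Z} G. Zhang, The affine Sobolev inequality, J. Differential Geom.
\textbf{53} (1999), 183--202.
\end{thebibliography}
\end{document}
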